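\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\galg}{g_{\rm alg}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{A short proof of McCoy's twisting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy showed that a null-homologous $m$-twist and a null-homologous $n$-twist together change the algebraic genus of a link by at most one when $-mn$ is a square. We prove this directly from the definition. One handle is added to a Seifert surface, and a subsurface is slid over it until the twists no longer affect its Seifert form. The same argument bounds the effect of an arbitrary sequence of null-homologous twists.
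\end{abstract}

\maketitle

\section{Introduction}
The algebraic genus of an oriented link $L\subset S^3$, introduced by Feller and Lewark \cite{FL18}, is
\[
\galg(L)=\min \left\lbrace g(F)-g(G) \,\middle|\, \parbox{0.55\textwidth}{$G$ is a subsurface of a Seifert surface $F$ of $L$, and $\partial G$ is a knot with Alexander polynomial one} \right\rbrace .
\]
Such a knot $\partial G$ bounds a locally flat disk in the $4$-ball \cite{Fre82}. Exchanging $G$ for this disk, an idea due to Rudolph \cite{Rud84}, shows that $\galg(L)$ is an upper bound for the topological slice genus of $L$. This note gives an elementary proof of the main theorem of \cite{McC19}, which controls the algebraic genus under twisting.

\subsection*{Null-homologous twisting}
Let $C$ be an unknot in the complement of $L$ with $\lk(C,L)=0$. The result of $1/n$-surgery on $C$ is again $S^3$, and the image of $L$ is said to arise from $L$ by a \emph{null-homologous $n$-twist}. When there are several twists they are performed in succession, and the curves may be linked with each other in any way.

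\begin{restatable}[McCoy]{thm}{twotwists}\label{thm:two}
Let $m$ and $n$ be integers such that $-mn$ is a square. If a null-homologous $m$-twist followed by a null-homologous $n$-twist turns the oriented link $L$ into $L'$, then
\[
|\galg(L)-\galg(L')|\leq 1.
\]
\end{restatable}

This theorem has been applied to satellite knots, torus knots and untwisting numbers \cite{McC19, BBL20, AIKRT24}. As far as we know, McCoy's is the only previous proof of the full statement. For ordinary crossing changes of knots there is a related geometric construction by Feller and Lewark \cite[Theorem~1.1, $(3)\Rightarrow(2)$]{FL19}.

McCoy builds a Seifert surface and a basis of its homology from a special diagram, stabilizes the Seifert matrix of the twisted link, and applies an explicit congruence of block matrices. His argument also needs two results from \cite{FL18}. The first says that every Seifert surface has a stabilization realizing $\galg$, and rests on the stable equivalence of Seifert surfaces. The second turns Alexander trivial subgroups into subsurfaces, and rests on the surjection from the mapping class group to the symplectic group. These are Lemmas~8 and~7 of \cite{McC19}, respectively.

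The proof below uses neither result, and needs no diagram or matrix identity. The point is that the two twists cancel on all curves lying in the kernel of a single homomorphism $w$ to $\Z$. Before twisting, we add to $F$ one handle carrying a curve $e$ which links the twisting curves but has zero Seifert pairing with itself and with $G$. Sliding the bands of $G$ over $e$ then moves $G$ into $\ker w$ without changing its Seifert matrix.

Two ingredients come from earlier work. Stabilizing once and adding multiples of the new classes to the old basis is the mechanism behind McCoy's matrix congruence. Tubing an optimal Seifert surface along a curve is a standard construction, used for this invariant by Feller, Miller and Pinz\'on-Caicedo \cite[Section~2]{FMPC19}. They quote a Seifert matrix lemma of \cite{FL18} to see that the surface stays optimal. We avoid that lemma by attaching all the tubes to $G$.

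\subsection*{Sequences of twists}
The number $-mn$ is a square exactly when $mx^2+ny^2$ has a non-trivial rational zero. In this form the argument applies to any number of twists.

\begin{restatable}{thm}{manytwists}\label{thm:many}
Suppose that null-homologous twists with coefficients $n_1,\dots,n_k$ turn $L$ into $L'$. If $n_1x_1^2+\dots+n_kx_k^2$ vanishes on a $d$-dimensional subspace of $\Q^k$, then
\[
|\galg(L)-\galg(L')|\leq k-d.
\]
In particular, if $p$ of the coefficients are positive and $q$ are negative, then the algebraic genus changes by at most $\max\{p,q\}+2$.
\end{restatable}

A positive and a negative twist can change $\galg$ by two when the square condition fails \cite[Proposition~3]{McC19}. The last statement shows that this excess does not accumulate.

\subsection*{Structure}
Section~\ref{sec:surfaces} contains the whole proof of Theorem~\ref{thm:two}. Theorem~\ref{thm:many} is proved in Section~\ref{sec:many}.

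\section{Seifert surfaces and twisting}\label{sec:surfaces}
Links are oriented, Seifert surfaces are connected and oriented, and homology has integer coefficients. The Seifert form is $\theta(\alpha,\beta)=\lk(\alpha,\beta^+)$, where $\beta^+$ is the positive push-off of $\beta$. The only fact we need about the Alexander polynomial of a knot is that any Seifert matrix determines it.

A \emph{pair} $(F,G)$ for $L$ consists of a Seifert surface $F$ of $L$ and a compact connected subsurface $G$ of its interior such that $\partial G$ is a knot with Alexander polynomial one. The pair is \emph{optimal} if $g(F)-g(G)=\galg(L)$. The first lemma shows that avoiding the twisting curves costs nothing.

\begin{lem}\label{lem:avoid}
Let $C$ be a link disjoint from $L$, each of whose components has linking number zero with $L$. Then $L$ has an optimal pair $(F,G)$ with $F\cap C=\emptyset$.
\end{lem}
\begin{proof}
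Take an optimal pair with $F$ transverse to $C$. Since $F$ is connected, we can isotope $G$ within $F$ until its interior contains the finite set $F\cap C$. A component of $C$ which meets $F$ does so with both signs, so it has two consecutive intersection points of opposite sign. Replace small disks around these points by a thin tube around the arc between them. This raises both $g(F)$ and $g(G)$ by one and does not touch $\partial G$. The pair is therefore still optimal, and there are two fewer intersection points. Repeat until none remain.
\end{proof}

The second lemma is the main step. When a surface lies in a $3$-manifold $X$, we evaluate homomorphisms $H_1(X)\to\Z$ on its homology classes via the inclusion.

\begin{lem}\label{lem:slide}
Let $X$ be the complement of a closed tubular neighbourhood of a link $C\subset S^3$, let $(F,G)$ be a pair for $L$ in $X$, and let $w\colon H_1(X)\to\Z$ be a homomorphism. Then $L$ has a pair $(F^*,G^*)$ in $X$ with
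\[
g(F^*)=g(F)+1,\qquad g(G^*)=g(G),\qquad w(H_1(G^*))=0.
\]
Moreover, the image of $H_1(G^*)$ in $H_1(X)$ is contained in the image of $H_1(G)$.
\end{lem}
\begin{proof}
View $G$ as a disk with bands, and let $\alpha_1,\dots,\alpha_{2g(G)}$ be the corresponding basis of $H_1(G)$. Choose $z\in H_1(G)$ such that $w(z)$ generates $w(H_1(G))$, and write $w(\alpha_i)=c_i\,w(z)$ with $c_i\in\Z$.

First we add a handle. The meridians of $C$ generate $H_1(X)$ and bound disks in $S^3\setminus F$. Since $X\setminus F$ is connected, we can band meridians together in $X\setminus F$ to obtain a knot which is homologous to $z$ in $X$ and null-homologous in $S^3\setminus F$. Let $T$ be the boundary of a thin tubular neighbourhood of this knot, and let $e\subset T$ be the $0$-framed longitude. Form $F^*$ by joining $T$ to $F\setminus G$ with a tube in $X$, orienting $T$ to match. Then $g(F^*)=g(F)+1$. As $e$ is $0$-framed and has linking number zero with every curve in $F$, the Seifert form of $F^*$ satisfies
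\begin{equation}\label{eq:null}
\theta(e,e)=\theta(e,\alpha_i)=\theta(\alpha_i,e)=0 \quad\text{for all } i.
\end{equation}

Next we slide the bands. Cutting $F^*$ along $e$ gives a connected surface $P\supset G$ with two new holes, whose oriented boundaries are $e$ and $-e$. Since $\partial G$ is connected, so is $P\setminus G$. Hence a chosen edge of the $i$th band can be joined to either hole by an arc outside $G$. Pull the band along this arc and across the hole. The result is again a subsurface of $P$ homeomorphic to $G$. The class $\alpha_i$ has become $\alpha_i+e$ for one choice of hole and $\alpha_i-e$ for the other, and the remaining basis classes are unchanged. Repeating this move, we obtain a subsurface $G^*\subset F^*$, homeomorphic to $G$, with basis $\alpha_i^*=\alpha_i-c_ie$.

By \eqref{eq:null} we have $\theta(\alpha_i^*,\alpha_j^*)=\theta(\alpha_i,\alpha_j)$, so $\partial G^*$ has Alexander polynomial one. Finally, $\alpha_i^*$ is homologous in $X$ to the class $\alpha_i-c_iz\in H_1(G)$, on which $w$ vanishes.
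\end{proof}

We also recall how twisting affects linking numbers. Performing $1/n$-surgery on an unknot $C$ inserts $-n$ full twists in the strands passing through a spanning disk. Let $\alpha$ and $\beta$ be disjoint links in the complement of $C$. Each pair consisting of a strand of $\alpha$ and a strand of $\beta$ contributes $-n$ times the product of their signs, so
\begin{equation}\label{eq:linking}
\lk(\alpha,\beta)\quad\text{becomes}\quad \lk(\alpha,\beta)-n\lk(\alpha,C)\lk(\beta,C).
\end{equation}

\twotwists*
\begin{proof}
The twists can be undone by a $(-n)$-twist and a $(-m)$-twist, so it is enough to show that $\galg(L')\leq\galg(L)+1$.

Let $C_1$ and $C_2$ be the twisting curves. By general position $C_2$ misses the solid torus glued in by the first surgery, so we may regard both curves as lying in the original sphere. There $\lk(C_1,L)=0$, and hence also $\lk(C_2,L)=0$ by \eqref{eq:linking}. By Lemma~\ref{lem:avoid}, $L$ has an optimal pair $(F,G)$ in the complement $X$ of a thin closed tubular neighbourhood of $C_1\cup C_2$. The surgeries take place outside $X$, so any Seifert surface of $L$ in $X$ becomes a Seifert surface of $L'$.

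Define homomorphisms $u,v\colon H_1(X)\to\Z$ as follows: $u$ is the linking number with $C_1$ before the first twist, and $v$ is the linking number with $C_2$ between the two twists. Applying \eqref{eq:linking} twice shows that the Seifert form $\theta$ of any surface in $X$ becomes
\begin{equation}\label{eq:form}
\theta'(\alpha,\beta)=\theta(\alpha,\beta)-m\,u(\alpha)u(\beta)-n\,v(\alpha)v(\beta).
\end{equation}
Write $-mn=s^2$, and put $w=mu-sv$ if $m\neq0$ and $w=v$ if $m=0$. The last two terms of \eqref{eq:form} sum to zero whenever $w(\alpha)=w(\beta)=0$. This is clear if $m=0$. Otherwise $u=(s/m)v$ on $\ker w$, and $m(s/m)^2+n=0$.

Let $(F^*,G^*)$ be the pair given by Lemma~\ref{lem:slide} for this $w$. The twists do not change the Seifert form of $G^*$, so $\partial G^*$ still has Alexander polynomial one afterwards. Thus $(F^*,G^*)$ becomes a pair for $L'$, and
\[
\galg(L')\leq g(F^*)-g(G^*)=\galg(L)+1. \qedhere
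\]
\end{proof}

\section{Sequences of twists}\label{sec:many}
For more twists, we add one handle for each linear equation that $G$ has to satisfy.

\manytwists*
\begin{proof}
Undoing the twists negates the quadratic form and reorders its variables, so again it suffices to bound $\galg(L')$ from above. As before, we place all the twisting curves in the original sphere and find an optimal pair for $L$ in the complement $X$ of a neighbourhood of them. Let $u_i\colon H_1(X)\to\Z$ be the linking number with the $i$th curve just before the $i$th twist. By \eqref{eq:linking}, the Seifert form of a surface in $X$ becomes
\[
\theta'(\alpha,\beta)=\theta(\alpha,\beta)-\sum_{i=1}^k n_i\,u_i(\alpha)u_i(\beta).
\]
The given subspace $W\subseteq\Q^k$ is the common kernel of $k-d$ integral linear forms $\ell_j$, and $\sum n_ix_iy_i=0$ for all $x,y\in W$ by polarization. Apply Lemma~\ref{lem:slide} to each of the homomorphisms $w_j=\ell_j(u_1,\dots,u_k)$ in turn. By the last sentence of that lemma, each step preserves the vanishing of the earlier $w_j$. We arrive at a pair $(F^*,G^*)$ with $g(F^*)-g(G^*)=\galg(L)+k-d$, such that $(u_1,\dots,u_k)$ maps $H_1(G^*)$ into $W$. Then $\theta'=\theta$ on $H_1(G^*)$, so this becomes a pair for $L'$. This proves the first statement.

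For the second, discard the zero coefficients, so that $k=p+q$. Over $\Q$, split the form as the sum of $d$ hyperbolic planes and an anisotropic form, which has rank $k-2d$ and signature $p-q$. The hyperbolic planes contain a $d$-dimensional subspace on which the form vanishes. Meyer's theorem says that a non-degenerate indefinite rational quadratic form of rank at least five has a non-trivial zero \cite[Chapter~IV, \S3.2]{Ser73}. Hence $k-2d\leq\max\{|p-q|,4\}$, and
\[
k-d=\tfrac12\bigl(p+q+(k-2d)\bigr)\leq\max\{p,q\}+2. \qedhere
\]
\end{proof}

\end{document}
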